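\documentclass{article}
\usepackage[british]{babel}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{Not}{Notation}
\newtheorem{ep}[thm]{Extremal problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\labelenumi}{$(\alph{enumi})$}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\iu}{\mathrm i}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}

\title{The least maximum modulus of a sparse trigonometric polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Lambda$ consist of $n$ integers between $1$ and $N$, with $N/n$ large. We find the least possible Sidon constant of $\Lambda$ up to a factor $1+o(1)$ and show that almost every $\Lambda$ achieves it. With the same precision, and for almost every spectrum, we minimise the maximum modulus of a trigonometric polynomial whose coefficients have prescribed moduli, under a mild condition on these moduli. We deduce the exact minimum of the Sidon constant among infinite sets that grow with ratio $q$: it is a quotient of Bessel functions. We also prove that the complex unconditional constant of a set of integers may exceed the real one, and that the supremum of their quotient is $\pi/2$. This answers the two questions that motivated Neuwirth's study of trinomials.
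\end{abstract}

\section{Introduction}

Let $\la=(\la_1,\dots,\la_n)$ be a tuple of distinct integers and $r=(r_1,\dots,r_n)$ a tuple of positive numbers. Each choice of real phases $t_1,\dots,t_n$ yields a trigonometric polynomial
\begin{equation}\label{T}
T(x)=\sum_{j=1}^n r_j\e^{\iu(t_j+\la_jx)}.
\end{equation}
How small can its maximum modulus $\|T\|$ be? Neuwirth \cite{ne08} considers the following two forms of this question and settles both for $n=3$.

\begin{ep}[Complex Mandel$'$shtam problem]
Given $\la$ and $r$, compute the minimum $m(\la,r)$ of $\|T\|$ over all phases.
\end{ep}

\begin{ep}[Sidon constant problem]
Given $\Lambda\subset\Z$, compute the least constant $S(\Lambda)$ such that $\sum r_j\le S(\Lambda)\|T\|$ for all polynomials \eqref{T} with frequencies in $\Lambda$.
\end{ep}

Our answers involve the Bessel functions $I_0(s)=\frac1{2\pi}\int_0^{2\pi}\e^{s\cos t}\,dt$ and $I_1=I_0'$. Put $\kappa=\log I_0$ and
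\begin{gather*}
J(\rho)=\max_{s\ge0}\bigl(s\rho-\kappa(s)\bigr)\qquad(0\le\rho<1),\\
\Phi(r,L)=\max\Bigl\{\sum r_j\rho_j:0\le\rho_j<1,\ \sum J(\rho_j)\le L\Bigr\}\qquad(L>0).
\end{gather*}
The frequencies will lie in $\{1,\dots,N\}$. We measure the sparseness of the spectrum and the unevenness of the moduli by
\[
L=\log(N/n)\qquad\text{and}\qquad A=\frac{n\max r_j^2}{\sum r_j^2}\in[1,n].
\]
Asymptotic statements refer to any sequence of data $(n,N,r)$ along which $L\to\infty$, and \emph{almost all} means all but a proportion $o(1)$.

\begin{thm}\label{mandel}
Suppose that $L\to\infty$ and $\log A=o(L/\log L)$.
\begin{enumerate}
\item For all tuples $\la$ of distinct elements of $\{1,\dots,N\}$, we have $m(\la,r)\le(1+o(1))\Phi(r,L)$.
\item For almost all such tuples, $m(\la,r)=(1+o(1))\Phi(r,L)$.
\end{enumerate}
\end{thm}

The condition on $A$ holds for comparable moduli whenever $n=o(N)$. It holds for arbitrary moduli if $\log n=o(\log N/\log\log N)$. For example, if all moduli are $1$ and $\log N=o(n)$, the minimum is almost always equivalent to $\sqrt{n\log(N/n)}$.

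For $q>1$, put $\sigma(q)=1/J^{-1}(\log q)$. Explicitly,
\[
\sigma(q)=\frac{I_0(s)}{I_1(s)},\qquad\text{where $s>0$ solves}\quad s\,\frac{I_1(s)}{I_0(s)}-\log I_0(s)=\log q.
\]
This continuous function decreases strictly from $\infty$ to $1$. It satisfies
\[
\sigma(q)\sim(\log q)^{-1/2}\quad(q\to1),\qquad \sigma(q)-1\sim\frac{\pi}{\e q^2}\quad(q\to\infty).
\]

\begin{thm}\label{sidon}
Suppose that $N/n\to\infty$ and put $q=(N/n)^{1/n}$. Every subset $\Lambda$ of $\{1,\dots,N\}$ with $n$ elements satisfies $S(\Lambda)\ge(1-o(1))\sigma(q)$, and almost all of them satisfy $S(\Lambda)=(1+o(1))\sigma(q)$.
\end{thm}

Two open questions lie behind \cite{ne08}. The first asks whether infinite sets with $|\la_{j+1}/\la_j|\le q$, for a fixed $q$, can have a Sidon constant arbitrarily close to $1$. (We follow the wording of \cite[Section~6]{ne01}; the inequality is printed the other way round in \cite{ne08}.) They cannot, and we find the exact threshold.

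\begin{thm}\label{infinite}
Let $q>1$.
\begin{enumerate}
\item Let $\Lambda=\{\la_1,\la_2,\dots\}\subset\Z$ be an infinite set, listed by increasing absolute value. If $\liminf|\la_j|^{1/j}\le q$, then $S(\Lambda)\ge\sigma(q)$.
\item There is a set of positive integers with $\la_{j+1}/\la_j\to q$ whose Sidon constant is exactly $\sigma(q)$.
\end{enumerate}
\end{thm}

Apply $(b)$ with a ratio slightly less than $q$ and drop finitely many terms: we see that $\sigma(q)$ is the infimum of $S(\Lambda)$ under the constraint $|\la_{j+1}/\la_j|\le q$. Theorem~\ref{infinite} also gives the sharp form of the classical logarithmic bound for Sidon sets. A set with Sidon constant $S>1$ has at most
\[
(1+o(1))\,\frac{\log N}{J(1/S)}
\]
elements in $[-N,N]$, and this is attained for every $S>1$.

The second question concerns the \emph{real unconditional constant} $S_\R(\Lambda)$. This is the largest factor by which the maximum modulus of a polynomial with spectrum in $\Lambda$ can grow when its coefficients are multiplied by signs $\pm1$. If all unimodular factors are allowed, one obtains the complex unconditional constant, which is $S(\Lambda)$. It is known that $S_\R(\Lambda)\le S(\Lambda)\le(\pi/2)S_\R(\Lambda)$; see \cite{se97,ne01}. The two constants agree for three frequencies, and \cite{ne01,ne08,ne26} ask whether they ever differ.

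\begin{thm}\label{ratio}
The supremum of $S(\Lambda)/S_\R(\Lambda)$ over finite sets $\Lambda\subset\Z$ is $\pi/2$.
\end{thm}

For trinomials, the minimum $m(\la,r)$ is attained with real coefficients \cite{ne08}. In general, real coefficients do not even come within a constant factor of it.

\begin{thm}\label{signs}
For every $C$ there are $\la$ and $r$ such that
\[
\min_{\pm}\max_x\Bigl|\sum\pm r_j\e^{\iu\la_jx}\Bigr|\ge C\,m(\la,r).
\]
\end{thm}

The article is organised as follows. Section~\ref{rate} collects properties of $J$ and $\Phi$. In Section~\ref{small}, we construct good phases for every spectrum. Sections~\ref{most} and~\ref{all} show that no phases do better on a random spectrum. There, the residues of the frequencies modulo a large prime take care of most phases, and a few further digits of the frequencies take care of the others. This proves Theorems~\ref{mandel} and~\ref{sidon}, and Section~\ref{growth} deduces Theorem~\ref{infinite}. Sections~\ref{uncond} and~\ref{real} prove Theorems~\ref{ratio} and~\ref{signs}; they may be read independently. Section~\ref{context} compares our results with earlier ones.

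\begin{Not}
We write $\e_k(x)=\e^{\iu kx}$ and $\T=\{z\in\C:|z|=1\}$. Integrals over a period or over $\T^n$ are taken for the normalised Haar measure, and $|U|$ is the measure of $U$. For a measure $\mu$, we write $\mu(f)=\int f\,d\mu$, and $\|\mu\|$ is its total variation. Vectors are multiplied coordinatewise, and $\|a\|_p$ is the $\ell^p$ norm of a vector $a$.
\end{Not}

\section{The rate function}\label{rate}

\begin{lem}\label{J}
\begin{enumerate}
\item $J$ is a convex increasing bijection from $[0,1)$ onto $[0,\infty)$, and $J(\rho)\ge\rho^2$. Moreover $J(\rho)\sim\rho^2$ as $\rho\to0$, and $\e^{2J(\rho)}\sim\pi/(\e(1-\rho))$ as $\rho\to1$.
\item There is a constant $C$ such that $s^2\kappa''(s)\le CJ(\kappa'(s))$ for all $s\ge0$.
\item Given $r$ and $L>0$, there is $\beta>0$ such that the numbers $\rho_j=\kappa'(\beta r_j)$ satisfy $\sum J(\rho_j)=L$, $n\max\rho_j^2\le AL$ and
\[
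\Phi(r,L)=\sum r_j\rho_j=\beta^{-1}\Bigl(L+\sum\kappa(\beta r_j)\Bigr).
\]
\item If $0<c\le1$, then $c\Phi(r,L)\le\Phi(r,cL)\le\Phi(r,L)$. If $AL/n\to0$, then $\Phi(r,L)\sim\|r\|_2\sqrt L$.
\end{enumerate}
\end{lem}

\begin{proof}
$(a)$ and $(b)$. The numbers $\kappa'(s)$ and $\kappa''(s)$ are the mean and variance of $\cos t$ for the density $\e^{s\cos t}/I_0(s)$. Thus $\kappa'$ increases from $0$ to $1$, and $J(\kappa'(s))=s\kappa'(s)-\kappa(s)$. Recall the product formula $I_0(s)=\prod(1+s^2/\gamma_k^2)$, in which the $\gamma_k$ are real and $\sum\gamma_k^{-2}=1/4$. It shows that $\kappa(s)\le s^2/4$, that $\kappa(s)=s^2/4+O(s^4)$ at $0$ and that $\kappa'(s)/s$ decreases. As $s\to\infty$, Laplace's method gives
\[
\kappa(s)=s-\tfrac12\log(2\pi s)+o(1),\qquad s(1-\kappa'(s))\to\tfrac12,\qquad s^2\kappa''(s)\to\tfrac12.
\]
This yields $(a)$. The continuous function $s^2\kappa''(s)/J(\kappa'(s))$ tends to $2$ at $0$ and to $0$ at infinity, which yields $(b)$.

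$(c)$. By continuity, there is $\beta$ with $\sum J(\rho_j)=L$. The formula for $\Phi$ follows from the inequality $\beta r_j\rho\le J(\rho)+\kappa(\beta r_j)$, which is an equality for $\rho=\rho_j$. Since $\kappa'(s)/s$ decreases, $\rho_j/r_j\ge\|\rho\|_\infty/\|r\|_\infty$. Hence $L\ge\sum\rho_j^2\ge\|\rho\|_\infty^2n/A$.

$(d)$. The first assertion follows from $J(c\rho)\le cJ(\rho)$. The Cauchy--Schwarz inequality gives $\Phi(r,L)\le\|r\|_2\sqrt L$. If $AL/n\to0$, the numbers $\rho_j=r_j\sqrt L/\|r\|_2$ tend uniformly to $0$, so that $\sum J(\rho_j)\sim L$. This gives the reverse estimate.
\end{proof}

\section{Phases that make the maximum modulus small}\label{small}

We shall move a point of the closed unit polydisc $\Delta\subset\C^n$ from the origin to $\T^n$ in several steps. Suppose that $\max r_j=1$ and consider $M$ real linear forms
\begin{equation}\label{forms}
\ell_h(z)=\Re\sum_j r_ju_{hj}z_j\qquad(1\le h\le M),\qquad|u_{hj}|=1.
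\end{equation}
Call a coordinate of $z\in\Delta$ \emph{free} if $|z_j|<1$, and let $R(z)$ be the sum of $r_j^2$ over the free coordinates.

\begin{lem}\label{step}
Let $0<\eps\le1$, $1\le w<M$ and $R>0$. If $z^0\in\Delta$ and $R(z^0)\le R$, there is $z\in\Delta$ such that $R(z)\le6w/\eps$ and
\[
\max_h\ell_h(z-z^0)\le t:=\sqrt{(1+\eps)R\log(M/w)}.
\]
\end{lem}

\begin{proof}
Put $\beta=2t/((1+\eps)R)$ and $\gamma=(1+\eps)\beta^2/4$. Define
\[
V(z)=\sum r_j^2(1-|z_j|^2),\qquad W_h(z)=\exp\bigl(\beta\ell_h(z-z^0)-\beta t+\gamma V(z)\bigr)
\]
and $W=\sum_hW_h$. Then $W(z^0)\le M\e^{-\beta t+\gamma R}=w$. Let $z$ minimise $V$ on the nonempty compact set
\[
K=\{z\in\Delta:W(z)\le w\text{ and }\ell_h(z-z^0)\le t\text{ for all }h\}.
\]
Call $h$ \emph{tight} if $\ell_h(z-z^0)=t$. A tight index has $W_h(z)\ge1$, so there are at most $w$ of them.

Every real linear form is the real part of a complex linear form. Hence the space of vectors supported by the free coordinates of $z$ has a complex subspace $X$, of codimension at most $w+2\le3w$, on which $dV(z)$, $dW(z)$ and all tight $\ell_h$ vanish. For $v\in X$ and real $s\to0$,
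\begin{align*}
V(z+sv)&=V(z)-s^2\|rv\|_2^2,\\
W(z+sv)&=W(z)+s^2B(v)+O(s^3),
\end{align*}
where $B(v)=\sum_hW_h(z)\bigl(\beta^2\ell_h(v)^2/2-\gamma\|rv\|_2^2\bigr)$.

Let $v$ be a standard complex Gaussian vector in $X$, and let $P$ be the orthogonal projection onto $X$. Then $\E\,\ell_h(v)^2\le R(z)/2$. As $r_j\le1$, we also have $\E\|rv\|_2^2=\sum r_j^2P_{jj}\ge R(z)-3w$. Therefore
\[
\E B(v)\le\tfrac14\beta^2W(z)\bigl(R(z)-(1+\eps)(R(z)-3w)\bigr).
\]
If $R(z)>6w/\eps$, this is negative, and some $v\in X$ has $B(v)<0$. For small $s\ne0$, the point $z+sv$ then lies in $K$ and has a smaller value of $V$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mandel}\,$(a)$]
Normalise $\max r_j=1$ and put $\nu=\|r\|_2^2=n/A$. Let $H=\lceil L\rceil$ and $M=H^2N$. Consider the $M$ forms $z\mapsto\Re\,\omega\sum r_jz_j\e^{\iu\la_jx}$, where $\omega^H=1$ and $x$ is a multiple of $2\pi/HN$. They are of type \eqref{forms}, and Bernstein's inequality gives
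\[
\max_h\ell_h(z)\ge\cos(\pi/H)(1-\pi/H)\Bigl\|\sum r_jz_j\e_{\la_j}\Bigr\|.
\]
It is thus enough to find $z\in\T^n$ with $\max_h\ell_h(z)\le(1+o(1))\Phi(r,L)$.

Suppose first that $\nu\le L^3$. Then $\log n=o(L)$ and $\log 2M\sim L$. Choose $z$ uniformly in $\T^n$, so that $\E\,\e^{\beta\ell_h(z)}=\exp\sum\kappa(\beta r_j)$. By Lemma~\ref{J}\,$(c)$ and Markov's inequality, $\ell_h(z)$ exceeds $\Phi(r,\log2M)$ with probability at most $1/2M$. Some $z$ avoids all these events, and Lemma~\ref{J}\,$(d)$ concludes.

Suppose now that $\nu>L^3$. Then $\Phi(r,L)\sim\sqrt{\nu L}$ by Lemma~\ref{J}\,$(d)$. Starting at the origin, apply Lemma~\ref{step} with
\[
\eps=1/L,\qquad R=\nu L^{-k},\qquad w=R/6L^2
\]
for $k=0,1,\dots$, as long as $w\ge1$. This is legitimate because $6w/\eps=R/L$. Put
\[
L'=\log(6L^2M/\nu)=L+\log A+O(\log L)\sim L.
\]
We reach a point $z$ with $R(z)\le6L^2$ and
\[
\max_h\ell_h(z)\le\sum_{k\ge0}\sqrt{(1+1/L)\nu L^{-k}(L'+k\log L)}=(1+o(1))\sqrt{\nu L}.
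\]
Each free coordinate $z_j$ is the midpoint of a chord of $\T$. Replace it by one of the two endpoints, independently and with equal probabilities. By Hoeffding's inequality, there is a choice for which no $\ell_h$ increases by more than $\sqrt{12L^2\log2M}$. This is $o(\sqrt{\nu L})$, because $\log2M\le L'+\log\nu$ and $\nu>L^3$.
\end{proof}

\begin{rem}
The first case is the method of Salem and Zygmund \cite{sz54}. Lemma~\ref{step} is a partial colouring lemma in the line of Spencer \cite{sp85}. The use of directions tangent to the tight constraints, and of an exponential potential, follows \cite{lm15,lrr17}.
\end{rem}

\section{Interpolation of most phases}\label{most}

Let $p$ be a prime and $\rho\in[0,1)^n$. For $\xi\in(\Z/p\Z)^n$ and $\theta\in\T^n$, put
\[
F_\xi(\theta)=\min_\mu\Bigl\{\|\mu\|+\Bigl(\sum_j|\mu(\e_{\xi_j})-\rho_j\theta_j|^2\Bigr)^{1/2}\Bigr\},
\]
where $\mu$ runs over the complex measures on $\Gamma=\{2\pi y/p:0\le y<p\}$.

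\begin{lem}\label{typical}
Let $L$ be sufficiently large. Suppose that $L_0=\sum J(\rho_j)$ satisfies $L_0\le L$ and $L_0+2L^{3/4}\le\log(p/n)$. If $\xi$ and $\theta$ are independent and uniformly distributed, then
\[
\E\max(F_\xi(\theta)-1,0)=O(L^{-1/4}),
\]
with an absolute implied constant.
\end{lem}

\begin{proof}
Let $\kappa'(s_j)=\rho_j$ and consider the probability density
\[
\varphi(z)=\exp\sum_j\bigl(s_j\Re z_j-\kappa(s_j)\bigr)
\]
on $\T^n$. Under this density, the $z_j$ are independent with means $\rho_j$. The variable $\log\varphi$ has mean $L_0$ and variance $\sum s_j^2\kappa''(s_j)\le CL$. The event $Y=\{\log\varphi>L_0+L^{3/4}\}$ therefore has probability $\eta\le CL^{-1/2}\le1/2$.

Let $\psi=\varphi\,(1-1_Y)/(1-\eta)$. This probability density is bounded by $2(p/n)\e^{-L^{3/4}}$. The functions $z_j-\rho_j$ have mean $0$, are orthogonal and have norm at most $1$ in $L^2(\varphi)$. By Bessel's inequality,
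\[
\sum_j\Bigl|\int z_j\psi-\rho_j\Bigr|^2=\frac1{(1-\eta)^2}\sum_j\Bigl|\int_Y(z_j-\rho_j)\varphi\Bigr|^2\le4\eta.
\]

Let $\Omega\subset\T^n$ be the group of vectors of $p$th roots of unity. Rounding each coordinate to the nearest root carries Haar measure to the uniform measure on $\Omega$. It carries $\psi$ to a density $\chi$ on $\Omega$ with the same upper bound. The mean $c\in\C^n$ of $z$ under $\chi$ satisfies
\[
\|c-\rho\|_2\le2\sqrt\eta+\pi\sqrt n/p.
\]

Let $\zeta\in\Omega$ be the rounding of $\theta$, and put $Z(x)=(\bar\zeta_j\e^{\iu\xi_jx})_j$ for $x\in\Gamma$. Since $p$ is prime, these $p$ vectors are uniform in $\Omega$ and pairwise independent. Define
\[
\mu=\frac1p\sum_{x\in\Gamma}\chi(Z(x))\,\delta_x.
\]
Then $\|\mu\|$ has mean $1$ and $\bar\zeta_j\mu(\e_{\xi_j})$ has mean $c_j$. Each of these variables has variance at most $(\max\chi)/p\le2\e^{-L^{3/4}}/n$. Hence both $\bigl|\|\mu\|-1\bigr|$ and $\|(\mu(\e_{\xi_j}))_j-c\zeta\|_2$ have expectation $O(\e^{-L^{3/4}/2})$. Finally,
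\[
\|c\zeta-\rho\theta\|_2\le2\sqrt\eta+2\pi\sqrt n/p=O(L^{-1/4}).\qedhere
\]
\end{proof}

\section{Interpolation of all phases}\label{all}

The phases that minimise the maximum modulus may well be exceptional for Lemma~\ref{typical}. The next proposition allows no exceptional coefficients.

\begin{prp}\label{weighted}
Let $L=\log(N/n)\to\infty$, and let $A\ge1$ satisfy $\log A=o(L/\log L)$. Let $\rho\in[0,1)^n$ be such that $\sum J(\rho_j)\le L$ and $n\max\rho_j^2\le AL$. Then almost all tuples $\la$ of distinct elements of $\{1,\dots,N\}$ satisfy
\[
\sum\rho_j|a_j|\le(1+o(1))\Bigl\|\sum a_j\e_{\la_j}\Bigr\|\qquad\text{for all }a\in\C^n.
\]
\end{prp}

\begin{proof}
Put $\eps=L^{-1/16}$, $Q=\lceil L\rceil$ and $k=\lceil10\log(AL)\rceil$. Then
\[
(3/2)^k\ge(AL)^4,\qquad k\log Q=o(L),\qquad k/Q\to0.
\]
By Bertrand's postulate, there is a prime $p$ with $N/2L^2\le pQ^k\le N/L^2$. It satisfies $\log(p/2n)=L-o(L)$. As $J$ is convex, we may multiply $\rho$ by a factor $1-o(1)$ and assume that
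\[
\sum J(\rho_j)+2L^{3/4}\le\log(p/2n).
\]
Set $\rho_j=0$ for $n<j\le2n$. Let $N'$ be the least multiple of $pQ^k$ with $N'\ge N$, and let $\la'_1,\la'_2,\dots$ be independent and uniform in $\{1,\dots,N'\}$. We work with these frequencies first, and extract $\la$ from them in Step~4.

\medskip\noindent\emph{Step 1: the digits.} Write
\[
\la'_j\equiv\xi_j+p(d_{1j}+d_{2j}Q+\dots+d_{kj}Q^{k-1})\pmod{pQ^k}
\]
with $0\le\xi_j<p$ and $0\le d_{hj}<Q$. All these digits are independent and uniform. Take further independent variables $u_{hj}$, uniform in $[0,1]$, and put
\[
g_h=\bigl(\e^{2\pi\iu(d_{hj}+u_{hj})/Q}\bigr)_{j\le n},\qquad x_h=\frac{2\pi}{pQ^h}\qquad(1\le h\le k).
\]
The $g_h$ are uniform in $\T^n$, and independent of each other and of $\xi$. Modulo $2\pi$, the number $\la'_jx_h$ lies between $2\pi d_{hj}/Q$ and $2\pi(d_{hj}+1)/Q$. Thus
\begin{equation}\label{shift}
|\e^{\iu\la'_jx_h}-g_{hj}|\le2\pi/Q\qquad(j\le n).
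\end{equation}

\noindent\emph{Step 2: the exceptional set is exponentially small.} Apply Lemma~\ref{typical} in dimension $2n$. The function $F_\xi$ depends only on $\theta_1,\dots,\theta_n$, so we regard it as a function on $\T^n$. Let
\[
G=\{F_\xi\le1+\eps\},\qquad U=\{F_\xi>1+2\eps\}.
\]
By Markov's inequality, $\E(1-|G|)=O(\eps^3)$. Hence $|G|\ge1-\eps$ for almost all $\xi$. Fix such a $\xi$.

We have $|F_\xi(\theta)-F_\xi(\theta')|\le\|\rho(\theta-\theta')\|_2$. Since $\rho_j^2\le AL/n$, a point of $G$ and a point of $U$ differ in at least $d=\eps^2n/4AL$ coordinates. By the bounded differences inequality \cite{mc89}, the Hamming distance to $G$ deviates from its mean by $t$ or more, in a given direction, with probability at most $\e^{-2t^2/n}$. Using both directions, we get $|G|\,|U|\le\e^{-d^2/n}$. As $|U|\le\eps\le|G|$, it follows for large $L$ that
\begin{equation}\label{U}
|U|\le\e^{-d^2/2n}\le\exp\bigl(-n/(AL)^3\bigr).
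\end{equation}

\noindent\emph{Step 3: translations remove the exceptional set.} Put $U_0=U$ and $U_h=U_{h-1}\cap g_hU_{h-1}$. Given $g_1,\dots,g_{h-1}$, the expectation of $|U_h|$ is $|U_{h-1}|^2$. So the inequality $|U_h|\le|U_{h-1}|^{3/2}$ fails with conditional probability at most $|U_{h-1}|^{1/2}$. The probability that it fails for some $h$ is therefore at most $\sum_{h\ge0}\eps^{(3/2)^h/2}=o(1)$. If it never fails, \eqref{U} gives
\[
|U_k|\le|U|^{(3/2)^k}\le\e^{-nL}<Q^{-n}.
\]

Assume this, and let $\theta\in\T^n$ be arbitrary. The product of the arcs of length $2\pi/Q$ centred at the $\theta_j$ has measure $Q^{-n}$, so it contains a point $\theta'\notin U_k$. By the definition of $U_k$, there is a set $I\subset\{1,\dots,k\}$ such that $\theta'=\theta''\prod_{h\in I}g_h$ with $\theta''\notin U$.

Take a measure that attains $F_\xi(\theta'')$ and translate it by $x=\sum_{h\in I}x_h$; call the result $\mu$. Put $\tilde\theta_j=\theta''_j\e^{\iu\la'_jx}$ for $j\le n$, and $\tilde\theta_j=1$ for $j>n$. Since $\e_{\la'_j}=\e_{\xi_j}$ on $\Gamma$,
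\begin{equation}\label{interp}
\|\mu\|+\Bigl(\sum_{j\le2n}|\mu(\e_{\la'_j})-\rho_j\tilde\theta_j|^2\Bigr)^{1/2}\le1+2\eps.
\end{equation}
Moreover, by \eqref{shift},
\begin{equation}\label{close}
\max_{j\le n}|\tilde\theta_j-\theta_j|\le(2k+1)\pi/Q=o(1).
\end{equation}
Thus, with probability $1-o(1)$, every $\theta$ admits $\mu$ and $\tilde\theta$ that satisfy \eqref{interp} and \eqref{close}.

\medskip\noindent\emph{Step 4: distinct frequencies.} Define $\la_1,\dots,\la_n$ in turn. At stage $j$, accept a candidate if it lies in $\{1,\dots,N\}\setminus\{\la_1,\dots,\la_{j-1}\}$. The first candidate is $\la'_j$. If it is rejected, examine the unused terms of $\la'_{n+1},\la'_{n+2},\dots$ until one is accepted. The resulting tuple $\la$ is uniform among the tuples of distinct elements of $\{1,\dots,N\}$.

Each candidate is rejected with conditional probability at most $(n+N'-N)/N'\le2/L^2$. The expected number of rejections is $O(n/L^2)$. So, with probability $1-o(1)$, only $\la'_1,\dots,\la'_{2n}$ are examined. Let $D$ be the set of $j\le n$ for which $\la'_j$ is rejected. Since $\sum\rho_j^2\le L$, we have $\E\sum_{j\in D}\rho_j^2\le2/L$. Hence $\sum_{j\in D}\rho_j^2\le\eps^2$ with probability $1-o(1)$.

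The frequencies $\la_j$ with $j\in D$ come from distinct indices in $(n,2n]$, where $\rho$ vanishes. Therefore \eqref{interp} implies
\begin{equation}\label{final}
\|\mu\|+\Bigl(\sum_{j\le n}|\mu(\e_{\la_j})-\rho_j\tilde\theta_j|^2\Bigr)^{1/2}\le1+3\eps.
\end{equation}

Now let $T=\sum a_j\e_{\la_j}$, and choose $\theta$ so that $a_j\theta_j=|a_j|$. The frequencies are distinct, so $\|a\|_2\le\|T\|$. By \eqref{close}, the Cauchy--Schwarz inequality and \eqref{final},
\begin{align*}
(1-o(1))\sum\rho_j|a_j|&\le\Bigl|\sum a_j\rho_j\tilde\theta_j\Bigr|\\
&\le|\mu(T)|+\sum|a_j|\,|\mu(\e_{\la_j})-\rho_j\tilde\theta_j|\le(1+3\eps)\|T\|.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mandel}\,$(b)$]
Apply Proposition~\ref{weighted} to the vector $\rho$ of Lemma~\ref{J}\,$(c)$, and combine it with Theorem~\ref{mandel}\,$(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sidon}]
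If all $r_j$ are $1$, then $A=1$ and $\Phi(r,L)=nJ^{-1}(L/n)=n/\sigma(q)$. Theorem~\ref{mandel}\,$(a)$ gives the lower bound. Proposition~\ref{weighted}, with $A=1$ and all $\rho_j$ equal to $1/\sigma(q)$, gives the upper bound.
\end{proof}

\begin{rem}
The scheme of covering most points by a second moment estimate, and then squaring the uncovered proportion with each new generator, comes from the work of Cohen and Blinovsky on linear covering codes \cite{co83,bl87}; see \cite[Chapter~12]{chll97} and the recent article \cite{do26}. Rogers \cite{ro59} used a similar device for lattice coverings. Here the digits of the frequencies play the part of the generators. Step~2 reduces their number from about $\log n$ to $O(\log AL)$, which is what allows the whole range $n=o(N)$.
\end{rem}

\section{The Sidon constant of sets of exponential growth}\label{growth}

\begin{proof}[Proof of Theorem~\ref{infinite}\,$(a)$]
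Let $q'>q$. For infinitely many $n$, the first $n$ elements of $\Lambda$ lie in an interval of $N=2\lfloor q'^n\rfloor+1$ integers. The Sidon constant is translation invariant and $(N/n)^{1/n}\to q'$, so Theorem~\ref{sidon} gives $S(\Lambda)\ge\sigma(q')$. Let $q'$ decrease to $q$.
\end{proof}

For the construction, we need finite blocks that can be assembled without loss.

\begin{lem}\label{block}
Let $q>1$. For every large integer $b$, there are a positive integer $M_b$ and integers $\nu_1,\dots,\nu_b$ such that
\begin{equation}\label{cyclic}
\max_{y\in\Z}\Re\sum_{j=1}^ba_j\e^{2\pi\iu\nu_jy/M_b}\ge\frac{\|a\|_1}{\sigma(q)}\qquad\text{for all }a\in\C^b.
\end{equation}
The least such $M_b$ satisfies $\limsup M_b^{1/b}\le q$.
\end{lem}

\begin{proof}
Fix $q'>q$ and a number $\rho$ with $1/\sigma(q)<\rho<1/\sigma(q')$. Fix an integer $H\ge2$ such that $\rho\cos(\pi/H)-2\pi/H\ge1/\sigma(q)$. Let $N=\lfloor q'^b\rfloor$. For large $b$, Theorem~\ref{sidon} provides $\la_1,\dots,\la_b\in\{1,\dots,N\}$ such that every $T=\sum a_j\e_{\la_j}$ satisfies $\|T\|\ge\rho\|a\|_1$.

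Take $M_b=H^2N$ and $\nu_j=\la_j+HN$. The sum in \eqref{cyclic} is then $\e^{2\pi\iu y/H}T(x)$ with $x=2\pi y/M_b$. Let $|T(x_0)|=\|T\|$. There are $H$ consecutive values of $y$ for which $|x-x_0|\le2\pi/HN$, and hence $|T(x)-T(x_0)|\le2\pi\|a\|_1/H$. One of them satisfies $\Re\,\e^{2\pi\iu y/H}T(x_0)\ge\cos(\pi/H)\|T\|$. This proves \eqref{cyclic} with $M_b\le H^2q'^b$, and $q'>q$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{infinite}\,$(b)$]
Suppose that Lemma~\ref{block} applies for $b\ge b_0$, and take each $M_b$ minimal. Divide the positive integers into consecutive intervals $B_b$ of length $b$, for $b\ge b_0$. Index the integers given by the lemma as $(\nu_j)_{j\in B_b}$, and let $P_b=\prod_{b_0\le c<b}M_c$.

If $j\in B_b$, then $j\sim b^2/2$, so the positive part of $\log(jP_{b+1})-j\log q$ is $o(j)$. Its least concave majorant $\omega(j)$ is also $o(j)$, and therefore $\omega(j+1)-\omega(j)\to0$. The numbers $t_j=q^j\e^{\omega(j)}$ thus satisfy $t_{j+1}/t_j\to q$ and $t_j\ge jP_{b+1}$. For $j\in B_b$, let $\la_j$ be the least integer such that
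\[
\la_j\ge t_j\qquad\text{and}\qquad\la_j\equiv P_b\nu_j\pmod{P_{b+1}}.
\]
Then $\la_j\sim t_j$, so $\la_{j+1}/\la_j\to q$.

Let $(a_j)$ be supported in the blocks with $b\le b_1$. Consider points $x=2\pi\sum_{b\le b_1}y_b/P_{b+1}$ with $y_b\in\Z$. If $j\in B_b$, then $P_b$ divides $\la_j$, and
\[
\la_jx\equiv\frac{2\pi\nu_jy_b}{M_b}+2\pi\la_j\sum_{b<c\le b_1}\frac{y_c}{P_{c+1}}\pmod{2\pi}.
\]
Choose the $y_b$ in decreasing order of $b$. When we choose $y_b$, the last term is already fixed and only changes the phase of $a_j$. By \eqref{cyclic}, we can arrange that
\[
\Re\sum_{j\in B_b}a_j\e^{\iu\la_jx}\ge\frac1{\sigma(q)}\sum_{j\in B_b}|a_j|\qquad\text{for every }b.
\]
Summing over $b$ gives $\|a\|_1\le\sigma(q)\|\sum a_j\e_{\la_j}\|$. Discard finitely many terms so that the sequence increases. The resulting set has Sidon constant at most $\sigma(q)$, and equality follows from $(a)$.
\end{proof}

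\section{Real and complex unconditional constants}\label{uncond}

Our examples consist of many distant copies of one interval. Complex phases can translate the polynomials carried by these copies independently, and so bring all their peaks to the same point. We shall see that signs can transport only a fraction $2/\pi$ of a typical peak.

A polynomial has \emph{degree at most $n$} if its spectrum lies in $\{-n,\dots,n\}$. Let $K_n=\sum_{|k|\le n}(1-|k|/(n+1))\e_k$ be the Fej\'er kernel.

\begin{lem}\label{copies}
Let $n,b\ge1$ and $\delta>0$. If the integer $Q$ is large enough, then the intervals $Q^j+\{-n,\dots,n\}$, $1\le j\le b$, are disjoint, and all polynomials $f_1,\dots,f_b$ of degree at most $n$ satisfy
\[
(1-\delta)\max_x\sum|f_j(x)|\le\Bigl\|\sum f_j\e_{Q^j}\Bigr\|\le\max_x\sum|f_j(x)|.
\]
\end{lem}

\begin{proof}
Only the first inequality needs a proof. Let $\sum|f_j|$ attain its maximum $V$ at $x_0$. Choose $x_1,\dots,x_b$ in turn so that $|x_j-x_{j-1}|\le\pi Q^{-j}$ and $f_j(x_0)\e_{Q^j}(x_j)\ge0$. Then $|x_b-x_j|\le\pi Q^{-j}/(Q-1)$ for $0\le j\le b$. Bernstein's inequality gives $\|f_j'\|\le nV$. Hence $\sum f_j(x_b)\e_{Q^j}(x_b)$ differs from $V$ by at most $(1+bn)\pi V/(Q-1)$.
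\end{proof}

Let $C_n$ be the least constant such that $\|\hat f\|_1\le C_n\int|f|$ for all $f$ of degree at most $n$. Clearly $C_n\le2n+1$, and the Fej\'er kernel shows that $C_n\ge n+1$. We shall not need the value of $C_n$. The point of the next lemma is that one weight serves for all choices of signs.

\begin{lem}\label{weight}
For every $\delta>0$, there are an integer $n\ge1$ and a continuous periodic function $w\ge0$ such that $\int w\le(2/\pi+\delta)C_n$ and
\[
\Bigl|\sum_{|k|\le n}\eps_k\hat f(k)\Bigr|\le\int|f|\,w
\]
for all signs $\eps_k=\pm1$ and all $f$ of degree at most $n$.
\end{lem}

\begin{proof}
Let $H$, $d$ and $n$ be positive integers, to be chosen in this order. Put $D=H^{-1}\sum_{h=1}^H\e_h$ and
\[
\tau_H(y)=\max_{c\in[-1,1]^H}\Bigl|\frac1H\sum_{h=1}^Hc_h\e^{-\iu hy}\Bigr|=\max_t\frac1H\sum_{h=1}^H|\cos(t+hy)|.
\]
Extend the signs by $\eps_k=0$ for $|k|>n$, and write $\ell(g)=\sum\eps_k\hat g(k)$. Every integrable $g$ satisfies
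\[
|\ell(g)|\le(2n+1)\int|g|\le2C_n\int|g|.
\]

For each $y$, the polynomial $g_y=fK_d(\cdot-y)$ has degree at most $n+d$. Therefore
\[
\bigl|\ell\bigl(g_yD(\cdot-y)\bigr)\bigr|=\Bigl|\sum_k\hat g_y(k)\frac1H\sum_{h=1}^H\eps_{k+h}\e^{-\iu hy}\Bigr|\le\tau_H(y)\,C_{n+d}\int|g_y|.
\]
It follows that
\[
|\ell(g_y)|\le\tau_H(y)\,C_{n+d}\int|g_y|+2C_n\int|g_y|\,|1-D(\cdot-y)|.
\]
The average of $g_y$ over $y$ is $f$. Averaging the last inequality gives $|\ell(f)|\le\int|f|\,w$, where
\[
w=C_{n+d}\,(\tau_H*K_d)+2C_n\int K_d\,|1-D|.
\]
This weight does not depend on the signs, and
\[
\frac1{C_n}\int w=\frac{C_{n+d}}{C_n}\int\tau_H+2\int K_d\,|1-D|.
\]

If $y/\pi$ is irrational, equidistribution shows that $H^{-1}\sum_h|\cos(t+hy)|$ tends to $2/\pi$, uniformly in $t$ by equicontinuity. Hence $\int\tau_H\to2/\pi$ as $H\to\infty$. For fixed $H$, we have $\int K_d|1-D|\to0$ as $d\to\infty$, because $D(0)=1$. For fixed $d$, we have $\liminf_nC_{n+d}/C_n\le1$, because $C_n$ does not grow exponentially. The lemma follows.
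\end{proof}

\begin{proof}[Proof of Theorem~\ref{ratio}]
Let $0<\delta<1$, and take $n$ and $w$ from Lemma~\ref{weight}. Choose $f$ of degree at most $n$ with $\int|f|=1$ and $\|\hat f\|_1=C_n$. The Riemann sums of $|f|$ converge uniformly, so there is $b$ such that
\[
\sum_{j=1}^b|f(x-2\pi j/b)|\le(1+\delta)b\qquad\text{for all }x.
\]
Take $Q$ from Lemma~\ref{copies}, and let $\Lambda=\{Q^j+k:1\le j\le b,\ |k|\le n\}$. The polynomial $\sum_jf(\cdot-2\pi j/b)\e_{Q^j}$ shows that $S(\Lambda)\ge C_n/(1+\delta)$.

On the other hand, let $T=\sum f_j\e_{Q^j}$ have spectrum in $\Lambda$, and let $T'$ be obtained from $T$ by changing signs of coefficients. Lemmas~\ref{weight} and~\ref{copies} give
\[
|T'(0)|\le\int w\sum_j|f_j|\le\frac{2/\pi+\delta}{1-\delta}\,C_n\|T\|.
\]
Changes of sign commute with translations, so the same bound holds for $\|T'\|$. Thus
\[
\frac{S(\Lambda)}{S_\R(\Lambda)}\ge\frac{1-\delta}{(1+\delta)(2/\pi+\delta)},
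\]
which tends to $\pi/2$ as $\delta\to0$. The known reverse inequality follows from
\[
\max_\pm\Bigl|\sum\pm a_k\Bigr|=\max_t\sum|\Re\,\e^{\iu t}a_k|\ge\frac2\pi\|a\|_1.\qedhere
\]
\end{proof}

\section{Real signs in the Mandel$'$shtam problem}\label{real}

We use Helson's theorem \cite{he53}: if the Fourier coefficients of a finite measure on the circle take only the values $0$ and $1$, they agree with a periodic sequence outside a finite set.

Suppose that all Fourier coefficients of a measure $\mu$ are $\pm1$, and apply the theorem to $(\mu+\delta_0)/2$. We find that $\mu$ is the sum of an absolutely continuous measure and a measure $\mu_0$ whose coefficients are periodic and equal to $\pm1$. The measure $\mu_0$ is carried by rational multiples of $\pi$, and $\|\mu_0\|\ge1$. Hence
\begin{equation}\label{helson}
|\mu|(\pi\mathbb Q)\ge1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{signs}]
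Let $\delta>0$. Let $O$ be an open subset of $\R/2\pi\Z$ that contains the rational multiples of $\pi$ and has measure at most $\delta$. Put $w=1_O+\delta$, so that $\int w\le2\delta$.

We claim that, for some $n$, every polynomial $g=\sum\pm\hat K_n(k)\e_k$ satisfies $\int|g|\,w\ge1/2$. Otherwise, choose a counterexample $g_n$ for each $n$. As $\int|g_n|\le1/2\delta$, a subsequence converges weak* to a measure $\mu$. Its Fourier coefficients are $\pm1$. Since $O$ is open, $|\mu|(O)\le\sup_n\int_O|g_n|\le1/2$. This contradicts \eqref{helson}.

Fix such an $n$ and put $b=n+1$, so that $\sum_{j=1}^bK_n(x-2\pi j/b)=b$ for all $x$. Choose $Q$ so that Lemma~\ref{copies} holds with the factor $1/2$. Let $\la$ and $r$ be the frequencies and moduli of
\[
T=\sum_{j=1}^bK_n(\cdot-2\pi j/b)\,\e_{Q^j}.
\]
Then $m(\la,r)\le\|T\|\le b$. A polynomial with real coefficients and the same moduli has the form $T'=\sum f_j\e_{Q^j}$, where each $f_j$ is covered by the claim. Therefore
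\[
\frac b2\le\int w\sum|f_j|\le2\delta\cdot2\|T'\|,
\]
and $\|T'\|\ge m(\la,r)/8\delta$.
\end{proof}

\section{Earlier results and remaining questions}\label{context}

The following results are the closest to ours.
\begin{itemize}
\item Sidon constants have been computed for sets with three elements \cite{ne01,ne08} and, by Newman, for $\{0,1,2,3,4\}$ (see \cite{ne08}). The set $\{0,1,2,3\}$ is examined in \cite{ne26} as a test for the equality of $S$ and $S_\R$.
\item Beller and Newman \cite{bn71} proved that $S(\{1,\dots,n\})\sim\sqrt n$. Kahane \cite{ka80} showed that $m(\la,r)\sim\sqrt n$ for this spectrum and unit moduli. According to the preprint \cite{oa26}, real signs achieve the same, in contrast with Theorem~\ref{signs}.
\item For unit moduli and any spectrum in $\{1,\dots,N\}$, Spencer's theorem \cite{sp85} gives $m(\la,r)=O(\sqrt{n\log(2N/n)})$. For matrices with independent entries in place of characters, lower bounds of the type of Proposition~\ref{weighted} hold up to a constant factor \cite{lprt05}.
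\item A Sidon set has $O(S^2\log N)$ elements in $[-N,N]$; see \cite{ru60,lr75}. For a geometric progression with large integer ratio $q$, \cite{ne08} places $q^2(S-1)$ asymptotically between $\pi^2/8$ and $\pi^2/2$. Since $\pi/\e<\pi^2/8$, Theorem~\ref{infinite} shows that these progressions are not optimal for their rate of growth.
\item The quotient $\pi/2$ occurs for the Rademacher functions \cite{se97}, which are characters of order $2$. Theorem~\ref{ratio} shows that it can be approached without torsion.
\end{itemize}

Several questions are not settled here. In Theorem~\ref{mandel}\,$(b)$, the exceptional spectra depend on the moduli, and we do not treat the case where $N/n$ stays bounded. For the integer parts of the powers of a transcendental number $q>1$, which are singled out in \cite{ne01}, Theorem~\ref{infinite} shows that every tail has Sidon constant at least $\sigma(q)$. We do not know whether these constants tend to $\sigma(q)$. Nor do we compare the real and complex unconditional constants in $L^p$ for finite $p$.

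\medskip
\noindent\textit{Keywords.} Sidon constant, Mandel$'$shtam problem, maximum modulus, random spectrum, lacunary set, unconditional constant.

\medskip
\noindent 2020 \textit{Mathematics Subject Classification.} Primary 42A05, 43A46; Secondary 42A55, 42A61, 46B15.

\end{document}
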